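\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Capa}{\mathsf{Cap}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Local Decoding Against Random Deletions Takes $\frac12\log k$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a memoryless channel, random access is nearly free. At any rate below capacity,
one message bit can be recovered from a constant number of received bits. The
binary deletion channel is different, because the receiver does not know where to
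look. Local decoding against \emph{adversarial} deletions has been studied
extensively, but to our knowledge the cost of random access on the standard random
channel has not been determined.

We determine it, including the leading constant. Suppose each bit is deleted with
probability $p\in(0,1)$ and each surviving bit is flipped with probability
$\sigma\in[0,\frac12)$. At every positive rate below capacity, the optimal number
of queries needed to recover one of $k$ message bits is
\[
  (1+o(1))\,\frac{\log_2 k}{2(1-h(\sigma))}.
\]
The leading term does not depend on $p$, on the rate, or on the allowed constant
error probability. We also show that adaptivity is essential: a non-adaptive
decoder for a code of constant rate needs $(\log k)^{\Omega(\log\log k)}$ queries.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The binary deletion channel drops each transmitted bit independently and hands the
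receiver the remaining bits in order. It is the basic stochastic model of lost
synchronization, and its coding theorem goes back to Dobrushin~\cite{Dob67}. Much
effort has gone into estimating its capacity and into building codes that approach
it~\cite{Mit09,CR21}. This work concerns decoders that read the whole received word.

In storage applications one often wants only a small part of the message.
\emph{Locally decodable codes} (LDC's), formalized by Katz and
Trevisan~\cite{KT00}, allow any one message bit to be recovered from a few queries
to the received word. When the noise is random and memoryless, such codes are easy
to build. Split the message into pieces of constant length, encode each piece
separately, and read the piece that is needed. This gives a constant number of
queries at every rate below capacity.

With random deletions this scheme fails. In a codeword of length $n$, a typical bit
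ends up about $\sqrt n$ positions away from its expected location. The decoder can
search for it, as in the insertion/deletion LDC's of~\cite{OP15,BBGKZ20}, which pay
a polylogarithmic factor for the search. It might instead avoid searching, by using
a code in which many different sets of positions reveal the same bit. This raises
the following question: \emph{how many queries does it take to recover one message
bit on the deletion channel, and does the answer grow as the rate approaches
capacity?}

We answer this question for all constant rates. A carefully arranged search is
optimal, it costs nothing in rate, and no code of constant rate improves even its
leading constant.

\subsection{Our Results}

We allow bit flips as well as deletions. Fix a deletion probability $p\in(0,1)$ and
a flip probability $\sigma\in[0,\frac12)$, and let $\Capa$ be the capacity of the
resulting channel. Write $\kappa:=1-h(\sigma)$, where $h$ is the binary entropy
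function. The deletion channel is the case $\sigma=0$, where $\kappa=1$. A
$(q,\eps)$-local code is one in which every message bit can be recovered with $q$
queries and error probability at most $\eps$ (Definition~\ref{def:local}).

Our first result is a construction at every rate below capacity.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
Let $0<R<\Capa$ and $\eps>0$. For all large $k$, there is a $(q,\eps)$-local code
with $k$ message bits, rate at least $R$, and
\[
  q\le\frac{\log k}{2\kappa}+O(\log^{0.6}k).
\]
\end{restatable}

Our main result is the matching lower bound. It holds however small the constant
rate is, and however close the error probability is to $\frac12$.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Let $R>0$, $0\le\eps<\frac12$ and $\zeta>0$. For all large $k$, every
$(q,\eps)$-local code with $k$ message bits and rate at least $R$ has
\[
  q\ge(1-\zeta)\,\frac{\log k}{2\kappa}.
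\]
\end{restatable}

Thus the optimal number of queries has a sharp threshold. Slightly above
$\frac{\log k}{2\kappa}$ queries, the full capacity is available. Slightly below
it, no positive rate is.

The decoder of Theorem~\ref{thm:upper} chooses each query using earlier answers.
Without this ability, even polylogarithmically many queries are too few.

\begin{restatable}{theorem}{nonadaptivethm}\label{thm:nonadaptive}
Let $R>0$ and $0\le\eps<\frac12$. For all large $k$, every non-adaptive
$(q,\eps)$-local code with $k$ message bits and rate at least $R$ has
\[
  q\ge(\log k)^{\frac1{30}\log\log k}.
\]
\end{restatable}

We do not know whether Theorem~\ref{thm:nonadaptive} is tight.

\subsection{Related Works}

\paragraph{LDC's for substitutions.}
Katz and Trevisan~\cite{KT00} proved lower bounds for LDC's by showing that a
random subset of the codeword already determines much of the message. Our lower
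bounds use this compression principle. For codes of constant rate, their argument
gives roughly $\log k$ queries, up to a $\log\log k$ factor. High-rate
constructions with a subpolynomial number of queries are given in~\cite{KMRS17}.
Locality for capacity-approaching codes on memoryless channels was studied
in~\cite{MCW14}.

\paragraph{LDC's for adversarial insertions and deletions.}
Ostrovsky and Paskin-Cherniavsky~\cite{OP15} and Block et al.~\cite{BBGKZ20}
convert LDC's for substitutions into LDC's for a small constant fraction of
insertions and deletions. They label blocks with their indices and run a noisy
binary search on the labels. Our decoder also searches, but on unlabeled runs of
many different lengths.

Blocki et al.~\cite{BCGLZZ21} introduced the use of random deletions to blur the
locations of queries, and proved exponential length lower bounds. Gupta~\cite{Gup23}
ruled out constant-query deletion LDC's altogether. One technique in her proof is
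to split the queries into groups at a scale that their gaps avoid. We use a version
of it in Section~\ref{sec:adaptive}. The adversaries in these two works shift
positions by a linear amount, so their theorems do not apply to independent
deletions at a known rate. On our channel, repeating each bit about $k$ times
already gives a $1$-query code.

\paragraph{Codes for random deletions.}
Efficient capacity-achieving codes are known for the deletion channel and its
relatives~\cite{TPFV22,Rub22,PLW22}. Separating inner codewords by long runs is a
standard device in this area. For recent capacity estimates, see~\cite{Pap26}. Our
results do not require knowing the value of the capacity.

\paragraph{Noisy binary search.}
Querying the median of a posterior distribution is due to Horstein~\cite{Hor63},
and was analyzed in~\cite{BZ74,BH08}. We need a variant in which rereading a
position does not give fresh noise, and we include a proof.

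\section{Technical Overview}

In this section we take $\sigma=0$, so the goal is $\frac12\log n$ queries for a
code of length $n$. We call the codeword position that produced a received bit its
\emph{source}. Over a stretch of length $d$, the number of deletions is uncertain
by about $\sqrt d$. All three proofs rest on this fact.

\subsection{The Construction}

A \emph{beacon} is a string $0^b1^b$. Once the decoder knows a received position
inside a beacon, it can approach the beacon's midpoint by binary search. We place
beacons on a hierarchy of scales $n_1<n_2<\dots$, with $n_{t+1}\approx n_t^{3/2}$.
At scale $n_t$, beacons have length about $n_t^{0.9}$ and are about $n_t$ apart, so
together they take up a small fraction of the codeword.

The decoder moves from a large beacon to a smaller one closer to its target. This
move creates an uncertainty of about $\sqrt{n_{t+1}}$, which is less than the length
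of the smaller beacon. It then searches only to precision $\sqrt{n_t}$, since the
next move would destroy anything finer. The search costs about
$\frac12\log n_{t+1}-\frac12\log n_t$ queries, and these costs telescope to
$\frac12\log n$.

\subsection{The Adaptive Lower Bound}

Divide the codeword into blocks, and store each block with a small constant
probability $\delta$. We try to recover the message from the stored blocks by
simulating the channel and the decoder, keeping only those simulations that stay
inside stored blocks. Reweighting the kept simulations gives an unbiased estimate
of the decoder's acceptance probability. Its variance is at most
\[
  \E\big[\delta^{-|T\cap T'|}-1\big],
\]
where $T$ and $T'$ are the sets of blocks read in two independent simulations. If
this quantity is small, we have compressed the message, which is impossible.

A decoder with $q$ queries has at most $2^q$ sequences of answers. It therefore
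reads a given block with probability at most about $2^q/\sqrt n$. Bounding
$|T\cap T'|$ by $q$ now gives $q=\Omega(\log n)$, but with a constant that
deteriorates with the rate.

To obtain the sharp constant, we show that one common block rarely brings many
others with it. Consider the distance from a query to the nearest earlier query.
If this distance is much less than the block length, the query opens no new block.
If it is much more than the square of the block length, the query lands in an
unpredictable block, which is unlikely to be in $T'$. Only the distances in between
are harmful. We choose the block length at random from many widely separated
scales, so that only $o(q)$ queries are harmful. They cost a factor
$\delta^{-o(q)}=n^{o(1)}$, which does not affect the leading constant.

\subsection{The Non-Adaptive Lower Bound}

For a non-adaptive decoder we store blocks at all scales at once, and each group of
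queries uses the scale that suits it. An isolated group is shifted randomly
relative to the other groups. If it needs only a few blocks at the next smaller
scale, this shift keeps its contribution to the variance small. Here ``a few''
means roughly the logarithm of the scale. To resist compression, then, a group must
contain many subgroups that also resist it. Multiplying over $\Theta(\log\log n)$
scales gives $2^{\Omega((\log\log n)^2)}$ queries.

\section{Preliminaries}

\subsection{Model Definitions}

\begin{definition}[The Channel]
On input $x\in\bits^n$, each bit is deleted independently with probability $p$, and
each surviving bit is flipped independently with probability $\sigma$. The output
is denoted by $Y$. For $j\le|Y|$, the \emph{source} $\pi(j)\in[n]$ is the position
of the $j$'th surviving bit.
\end{definition}

Let $C_L$ be the maximum of $I(X;Y)$ over inputs $X\in\bits^L$. Dobrushin's
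theorem~\cite{Dob67} states that the capacity is $\Capa=\lim_{L\to\infty}C_L/L$. We
use only this formula.

\begin{definition}[Local Code]\label{def:local}
A map $\Enc:\bits^k\to\bits^n$ is a \emph{$(q,\eps)$-local code} if there is a
randomized decoder with the following property. It is given $i\in[k]$ and the
length $|Y|$, and it reads at most $q$ bits of $Y$. For every message $m$ and every
$i$, when $Y$ is the channel output on $\Enc(m)$, it returns $m_i$ with probability
at least $1-\eps$. The probability is over the channel and the decoder's coins.

The \emph{rate} is $k/n$. The code is \emph{non-adaptive} if the indices read
depend only on $i$, $|Y|$ and the coins.
\end{definition}

\subsection{Notation}

\begin{itemize}
\item Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$.
\item An \emph{index} refers to the received word, and a \emph{position} refers to
the codeword.
\item The parameters $p,\sigma,R,\eps,\zeta$ are constants. Asymptotic notation may
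depend on them, but not on the code, the message or the bit being decoded.
\item We set $\lambda=\log\frac{1-\sigma}{\sigma}$ if $\sigma>0$, and $\lambda=0$
otherwise. The probability of a specific pattern of $f$ flips among $q$ bits is
\begin{equation}\label{eq:pattern}
  \sigma^f(1-\sigma)^{q-f}=2^{-qh(\sigma)-\lambda(f-\sigma q)},
\end{equation}
where for $\sigma=0$ only $f=0$ can occur.
\item We fix $c=c(p)$ such that a $\mathrm{Bin}(u,1-p)$ variable takes any given
value with probability at most $c/\sqrt{u+1}$, for all $u\ge0$.
\end{itemize}

\section{Lower Bounds}

In this section we prove the following two theorems.

\lowerthm*
\nonadaptivethm*

Fix a $(q,\eps)$-local code of rate at least $R$. Fano's inequality gives
$n\ge(1-h(\eps))k$, so $n=\Theta(k)$ and we may argue in terms of $n$. Set
\[
  \nu=\log\log n,\qquad K=\lfloor\nu/6\rfloor,\qquad
  \ell_t=2^{\lceil\nu^3\rceil 8^t}\quad(0\le t\le K),\qquad
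  e=\lceil n/\log n\rceil .
\]
We may assume $q\le2^{\nu^2}$, since otherwise both theorems hold. We will use that
\begin{equation}\label{eq:scales}
  \ell_{t+1}=\ell_t^8,\qquad \ell_K=n^{o(1)},\qquad qK\log n=\ell_0^{o(1)}.
\end{equation}
The middle estimate holds because $8^K\le\sqrt{\log n}$.

\subsection{Definitions and Useful Lemmas}

\subsubsection{Blocks and Runs}

\begin{definition}[Blocks]
For $0\le t<K$, the \emph{level-$t$ blocks} are the parts of a partition of the
integers into intervals of length $\ell_t^2$, shifted by a uniformly random offset.
A block is \emph{inner} if it lies in $[e,n-e]$. The \emph{margin} consists of the
first $2e$ and the last $2e$ positions of the codeword.
\end{definition}

For large $n$, every position outside the margin lies in an inner block of each
level.

A \emph{run} $\omega$ consists of the deletions, the flips and the decoder's coins.
Together with $m$ and $i$, it determines the queries and the output. Call a length
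$N$ \emph{typical} if $|N-(1-p)n|\le\sqrt n\log n$. There are at most
$3\sqrt n\log n$ typical lengths.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the length $|Y|$ is typical and
$\pi(j')-\pi(j)\le(j'-j)\log^2n$ for all $j<j'\le|Y|$. Given such deletions, the
sources of a fixed set of indices of diameter at most $d$ lie in one level-$t$
block, except with probability $d\log^2n/\ell_t^2$ over the offset.
\end{lemma}

\begin{proof}
The length is typical with probability $1-o(1)$ by Hoeffding's inequality. The
probability that some $\lfloor\log^2n\rfloor$ consecutive bits are all deleted is at
most $np^{\lfloor\log^2n\rfloor}=o(1)$. Finally, two positions at distance $D$ are
separated by a block boundary with probability at most $D/\ell_t^2$.
\end{proof}

\subsubsection{Compressing the Codeword}

Set
\[
  \eta=\tfrac13\big(\tfrac12-\eps\big),\qquad
  \eps'=\eps+2\eta<\tfrac12,\qquad
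  \delta_0=\min\big\{\tfrac12,\ \tfrac12R(1-h(\eps'))\big\}.
\]

\begin{definition}[Cover]
A \emph{cover of depth $D$} consists of the following.
\begin{enumerate}[label=(\arabic*)]
\item A random variable $\tau$, independent of the message and the run, that
determines a collection $\cB$ of inner blocks of total length at most $Dn$.
\item A rule that labels each run \emph{good} or \emph{bad} and assigns it a set
$T\subseteq\cB$. The rule may depend only on $\tau$, the run and the sequence of
queried indices.
\end{enumerate}
In a good run, every queried source must lie in the margin or in a block of $T$.
\end{definition}

The next lemma is a second-moment form of the Katz--Trevisan argument.

\begin{lemma}\label{lem:compress}
For large $n$, there is no cover of depth $D\ge1$ such that, with
$\delta=\delta_0/D$, the following hold for all $m$ and $i$.
\begin{enumerate}[label=(\alph*)]
\item The run is bad with probability at most $\eta$, over $\tau$ and $\omega$.
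\item For every $\tau$ and every set $T'$ assigned to a good run,
\[
  \E_\omega\Big[\one_{\mathrm{good}}\big(\delta^{-|T\cap T'|}-1\big)\Big]\le\eta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose such a cover exists. Sample $\tau$, and form $S\subseteq\cB$ by including
each block independently with probability $\delta$. Store the bits of $x=\Enc(m)$
that lie in the margin or in a block of $S$. The expected number of stored bits is
at most $4e+\delta_0n$.

Fix $i$. Let $g(\omega)$ indicate that the run is good and outputs $1$, and define
\[
  Z=\E_\omega\Big[g(\omega)\,\one_{T(\omega)\subseteq S}\,\delta^{-|T(\omega)|}\Big].
\]
Given $\tau$ and $S$, the value $Z$ depends only on the stored bits. Indeed, suppose
two codewords agree on those bits. A run that is good with $T\subseteq S$ on one of
them reads only stored bits. It therefore has the same queries, answers, label and
set $T$ on the other.

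For fixed $m$ and $\tau$, we have $\E_SZ=\mu:=\E_\omega g(\omega)$. Two sets $T,T'$
both lie in $S$ with probability $\delta^{|T\cup T'|}$. Hence, for independent runs
$\omega$ and $\omega'$,
\[
  \mathrm{Var}_S(Z)=\E_{\omega,\omega'}\Big[g(\omega)g(\omega')
  \big(\delta^{-|T(\omega)\cap T(\omega')|}-1\big)\Big]\le\eta^2
\]
by (b).

Now guess that $m_i=1$ with probability $\min(Z,1)$. If $m_i=0$, the guess is wrong
with probability at most $\E\mu\le\eps$. If $m_i=1$, it is wrong with probability at
most
\[
  \E(1-\mu)+\E|Z-\mu|\le(\eps+\eta)+\eta=\eps'.
\]

Let $m$ be uniform. Its bits are independent, so by Fano's inequality the stored
bits carry at least $k(1-h(\eps'))\ge2\delta_0n$ bits of information about $m$,
conditioned on $(\tau,S)$. This exceeds $4e+\delta_0n$ for large $n$, a
contradiction.
\end{proof}

\subsubsection{Distant Queries Land Independently}

The following lemma is how the deletions enter both proofs. Given a set $A$ of
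positions, say that an index $j$ \emph{hits} if $j\le|Y|$ and $\pi(j)\in A$.

\begin{lemma}\label{lem:overlap}
Fix $t<K$, a length $N$, a weight $1\le w\le\ell_t$, and a union $A$ of at most $q$
inner level-$t$ blocks. Fix a set $Q$ of at most $q$ indices, together with disjoint
subsets of $Q$, called \emph{groups}, such that indices in different groups differ
by more than $\ell_{t+1}$.

Let $\cE$ be the event that $|Y|=N$ and some index of $Q$ hits. Let $H$ be the
number of groups that contain an index that hits. Then, over the deletions,
\[
  \E\big[\one_{\cE}\,w^H\big]\le n^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
Consider indices $j_0<\dots<j_r$ and positions $y_0<\dots<y_r$ in $A$. The event
that $|Y|=N$ and $\pi(j_a)=y_a$ for all $a$ prescribes the number of survivors in
each of the $r+2$ disjoint intervals left after removing $y_0,\dots,y_r$. The first
and last intervals have length at least $e-1$. The interval between $y_{a-1}$ and
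$y_a$ has length at least $j_a-j_{a-1}-1$, or else the event is impossible. Summing
over the positions gives
\begin{equation}\label{eq:blur}
  \Pr\big[|Y|=N\text{ and }j_0,\dots,j_r\text{ all hit}\big]
  \le\frac{c^2|A|}{e}\prod_{a=1}^r\frac{c|A|}{\sqrt{j_a-j_{a-1}}}.
\end{equation}

Suppose $\cE$ occurs, and let $j_0$ be the smallest index of $Q$ that hits. Choose
one hitting index from each of the $H$ groups that have one, and discard the
smallest of these if $H>0$. This leaves indices $j_1<\dots<j_r$ with $r\ge H-1$ and
$j_a-j_{a-1}>\ell_{t+1}$ for all $a\ge1$. Therefore $\one_\cE w^H$ is at most the
sum, over all sequences $j_0<\dots<j_r$ in $Q$ with these gaps, of $w^{r+1}$ times
the indicator of the event in~\eqref{eq:blur}.

We have $|A|\le q\ell_t^2$, $w\le\ell_t$ and $\sqrt{\ell_{t+1}}=\ell_t^4$. Thus
\[
  \E\big[\one_\cE w^H\big]
  \le wq\,\frac{c^2|A|}{e}\Big(1+\frac{wc|A|}{\ell_t^4}\Big)^q
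  \le\frac{c^2q^2\ell_t^3}{e}\,\exp\Big(\frac{cq^2}{\ell_t}\Big).
\]
By~\eqref{eq:scales}, the right side is $n^{-1+o(1)}$.
\end{proof}

\subsection{Adaptive Decoders: Proof of Theorem~\ref{thm:lower}}\label{sec:adaptive}

We may assume $\zeta<1$. Since $\log n=\log k+O(1)$, it suffices to rule out
\[
  q=\Big\lfloor(1-\zeta)\frac{\log n}{2\kappa}\Big\rfloor
\]
for every fixed $\zeta\in(0,1)$. By skipping repeated queries and adding unused
ones, we may assume that the decoder reads exactly $q$ distinct indices of $Y$
whenever $|Y|\ge q$.

\paragraph{The cover.}
Let $\tau$ consist of a uniformly random level $t\in\{0,\dots,K-1\}$ and the offset
of the level-$t$ blocks. Let $\cB$ be the set of inner level-$t$ blocks. Then $D=1$
and $\delta=\delta_0$. Let $T$ be the set of blocks in $\cB$ that contain a queried
source.

For each query, let $d$ be the distance from its index to the nearest index queried
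\emph{earlier}, with $d=\infty$ for the first query. The query is \emph{near} if
$d\le\ell_t$, \emph{medium} if $\ell_t<d\le\ell_{t+1}$, and \emph{far} otherwise. A
run is good if all of the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item The length $|Y|$ is typical.
\item At most $q/\sqrt K$ queries are medium.
\item The source of each near query lies in the same level-$t$ block as the source
of an earlier query.
\item At least $\sigma q-q^{2/3}$ of the bits read were flipped.
\end{enumerate}

\paragraph{Most runs are good.}
The run is independent of $\tau$. For a fixed run, each query is medium for at most
one value of $t$. By Markov's inequality, (G2) fails with probability at most
$1/\sqrt K$. By Lemma~\ref{lem:typical} and a union bound, (G1) or (G3) fails with
probability at most $o(1)+q\log^2n/\ell_0=o(1)$.

Each query reads a new bit, so the flips that the decoder encounters are independent.
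By Hoeffding's inequality, (G4) fails with probability $o(1)$. This proves
condition~(a) of Lemma~\ref{lem:compress}.

\paragraph{Two runs rarely overlap.}
Fix $\tau$ and $T'$, and let $A$ be the union of the at most $q$ blocks in $T'$. Fix
also the decoder's coins. A length $N$ and a sequence of answers $\alpha\in\bits^q$
then determine the set $Q$ of queried indices, and which of the queries are far.
Any two far queries are more than $\ell_{t+1}$ apart. We may thus apply
Lemma~\ref{lem:overlap} with $w=1/\delta$, taking each far query as its own group.
Write $\cE_{N,\alpha}$ and $H_{N,\alpha}$ for the resulting event and count. They
depend only on the deletions.

Consider a good run with length $N$ and answers $\alpha$. By (G3), the first query
to reach any given block is medium or far. By (G2),
\[
  |T\cap T'|\le q/\sqrt K+H_{N,\alpha}.
\]
Moreover, $T\cap T'$ is empty unless $\cE_{N,\alpha}$ occurs.

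Now condition on deletions with $|Y|=N$. The answers equal $\alpha$ for exactly one
pattern of flips on $Q$. By~\eqref{eq:pattern}, the conditional probability that
the answers equal $\alpha$ and (G4) holds is at most
$2^{-qh(\sigma)+\lambda q^{2/3}}$. Summing over typical $N$ and all $\alpha$, we get
\begin{align*}
  \E\Big[\one_{\mathrm{good}}\big(\delta^{-|T\cap T'|}-1\big)\Big]
  &\le\delta^{-q/\sqrt K}\,2^{-qh(\sigma)+\lambda q^{2/3}}
     \sum_{N,\alpha}\E\big[\one_{\cE_{N,\alpha}}\delta^{-H_{N,\alpha}}\big]\\
  &\le\delta^{-q/\sqrt K}\,2^{\kappa q+\lambda q^{2/3}}
     \cdot3\sqrt n\log n\cdot n^{-1+o(1)}\\
  &\le n^{-\zeta/2+o(1)}.
\end{align*}
The last step uses $q=O(\log n)$, $K\to\infty$ and $2^{\kappa q}\le n^{(1-\zeta)/2}$.
Averaging over the coins gives condition~(b). This contradicts
Lemma~\ref{lem:compress} and proves Theorem~\ref{thm:lower}.\qed

\subsection{Non-Adaptive Decoders: Proof of Theorem~\ref{thm:nonadaptive}}

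Since $\log\log k=\nu+o(1)$, it suffices to rule out a non-adaptive decoder with
$q\le2^{\nu^2/25}$.

Let $\tau$ consist of the offsets at all levels, and let $\cB$ contain the inner
blocks of all $K$ levels. Then $D=K$ and $\delta=\delta_0/K$. Define
\[
  B_t=\Big\lfloor\frac{\log\ell_t}{K\log(1/\delta)}\Big\rfloor\qquad(0\le t<K).
\]
For large $n$ we have $K\log(1/\delta)\le\nu^2$, and therefore
\begin{equation}\label{eq:branching}
  B_t\ge8^t\qquad\text{and}\qquad\delta^{-KB_t}\le\ell_t .
\end{equation}

\paragraph{Clusters.}
The coins and $|Y|$ determine the set $Q$ of queried indices. List $Q$ in increasing
order and cut it at every gap larger than $\ell_t$. Call the pieces
\emph{$t$-clusters}. Each $(t+1)$-cluster is a union of $t$-clusters.

Declare every $0$-cluster \emph{heavy}. A $(t+1)$-cluster is heavy if it contains
more than $B_t$ heavy $t$-clusters. A heavy $t$-cluster is \emph{marked} if the
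$(t+1)$-cluster containing it is not heavy.

By~\eqref{eq:branching}, a heavy $K$-cluster would contain at least
\[
  \prod_{t<K}8^t=2^{3K(K-1)/2}=2^{(1-o(1))\nu^2/24}>q
\]
indices. So no $K$-cluster is heavy. Following any query upward from its
$0$-cluster, we see that it belongs to a marked cluster.

\paragraph{The cover.}
A run is good if $|Y|$ is typical and, for every $t$, the sources of each marked
$t$-cluster lie in a single level-$t$ block. In a good run, let $T$ consist of those
of these blocks that are inner. In a bad run, let $T$ be empty. Since every query
belongs to a marked cluster, this defines a cover.

There are at most $qK$ marked clusters, and a $t$-cluster has diameter at most
$q\ell_t$. By Lemma~\ref{lem:typical}, a run is bad with probability at most
$o(1)+q^2K\log^2n/\ell_0=o(1)$. This proves condition~(a).

\paragraph{Two runs rarely overlap.}
Fix $\tau$, $T'$ and the coins. Let $O_t$ be the number of level-$t$ blocks in
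$T\cap T'$. Since $|T\cap T'|\le K\max_tO_t$,
\begin{equation}\label{eq:levels}
  \delta^{-|T\cap T'|}-1\le\sum_{t<K}\big(\delta^{-KO_t}-1\big).
\end{equation}

Fix $t$ and a typical length $N$. Let $A$ be the union of the at most $q$ level-$t$
blocks of $T'$. For each $(t+1)$-cluster that is not heavy, form a group from the
union of its marked $t$-clusters. Different groups are more than $\ell_{t+1}$ apart,
and each consists of at most $B_t$ marked clusters.

In the notation of Lemma~\ref{lem:overlap}, a good run of length $N$ therefore has
$O_t\le B_tH$, and has $O_t=0$ unless $\cE$ occurs. We apply the lemma with
$w=\delta^{-KB_t}$, which is allowed by~\eqref{eq:branching}. Summing over typical
$N$ gives
\[
  \E\Big[\one_{\mathrm{good}}\big(\delta^{-KO_t}-1\big)\Big]
  \le3\sqrt n\log n\cdot n^{-1+o(1)}=n^{-1/2+o(1)}.
\]
Summing over $t$ in~\eqref{eq:levels} and averaging over the coins gives
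condition~(b). This contradicts Lemma~\ref{lem:compress} and proves
Theorem~\ref{thm:nonadaptive}.\qed

\section{An Optimal Code}

In this section we prove the upper bound.

\upperthm*

\subsection{Useful Lemmas}

The decoder will locate a data block only approximately. We therefore need an inner
code that tolerates arbitrary extra bits at both ends. The proof is a standard
random coding argument.

\begin{lemma}\label{lem:inner}
Let $0<R'<\Capa$ and $\eps_0>0$. There is $\beta\in(0,\frac14)$ such that, for
infinitely many $\ell$, some code of length $\ell$ with $\lceil R'\ell\rceil$ message
bits has a decoder with the following property. For each message, with probability
at least $1-\eps_0$ over the output $Y$, the decoder returns that message on every
string $uYv$ with $|u|,|v|\le\beta\ell$.
\end{lemma}

\begin{proof}
Choose $L$ and $\beta>0$ with $C_L-\log(L+1)>(R'+4\beta)L$. Since $C_L\le L$, we have
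$\beta<\frac14$. Fix an input distribution on $\bits^L$ attaining $C_L$, and let
\[
  \iota(x,y)=\log\frac{\Pr[y\mid x]}{\Pr[y]},
\]
with $\iota(x,y)=-\infty$ when $\Pr[y\mid x]=0$.

For $\ell=BL$, sample $2^{\lceil R'\ell\rceil+1}$ independent codewords, each made of
$B$ independent pieces $x_1,\dots,x_B$ from this distribution. Say that a codeword
\emph{fits} a string if the string has a substring $y_1\cdots y_B$, with every
$|y_b|\le L$, such that
\[
  \sum_{b=1}^B\iota(x_b,y_b)\ge\Gamma:=BC_L-\beta\ell .
\]
The decoder returns the unique codeword that fits, if there is one.

By the law of large numbers, the transmitted codeword fits $Y$, and hence every
$uYv$, with probability $1-o(1)$. Any other codeword is independent of $Y$. For a
fixed tuple $(y_1,\dots,y_B)$, the expectation of $2^{\sum_b\iota(x_b,y_b)}$ over
that codeword is at most $1$. So it reaches the threshold with probability at most
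$2^{-\Gamma}$.

Given $Y$, at most $2^{2\beta\ell+2}(2\ell+1)(L+1)^B$ tuples arise from all choices
of $u$, $v$ and the substring. By a union bound, some incorrect codeword fits some
$uYv$ with probability at most $2^{-\beta\ell+O(\log\ell)}$. For large $B$, some code
thus has average failure probability at most $\eps_0/2$. Keep the better half of
its codewords.
\end{proof}

Next we search for the midpoint of a beacon. The method is Horstein's~\cite{Hor63},
adapted so that no bit is read twice.

\begin{lemma}\label{lem:search}
Let $U$ be large and let $U^{1/3}\le r\le U$. Let $\theta$ be an unknown integer, and
suppose we are given a real number $a$ with $|a-\theta|<U$. Suppose that for each
integer $j$ with $|j-\theta|\le3U$, the $j$'th bit of a string is $\one_{j>\theta}$,
flipped independently with probability $\sigma$.

There is an algorithm that reads only such bits, makes at most
\[
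  \frac{\log(U/r)}{\kappa}+O(\log^{0.6}U)
\]
queries, and finds $\hat\theta$ with $|\hat\theta-\theta|\le r$, except with
probability $3/\log U$.
\end{lemma}

\begin{proof}
Let $s=\lfloor r/3\rfloor$ and $M=\lceil\log^2U\rceil$. We will make fewer than $M$
queries. Take a grid of integers with spacing $s$ and a uniformly random offset. Its
\emph{cells} are the intervals $[z,z+s)$ for grid points $z$. Except with
probability $(M+1)/s\le1/\log U$, no grid point $z$ has $\theta\in[z,z+M]$. Assume
this holds.

To \emph{test} a grid point $z$, read a previously unread bit among
$z+1,\dots,z+M$. The result is $\one_{\theta<z}$, flipped with probability $\sigma$
independently of all earlier tests. We will test only points within $U+s$ of $a$,
so every bit read is within $3U$ of $\theta$.

\emph{Phase 1.} Start with the uniform density $f$ on $[a-U,a+U]$, and repeat the
following step
\[
  q_1=\Big\lceil\frac{\log(2U/s)+\lambda\log^{0.6}U}{\kappa}\Big\rceil
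\]
times. Take a median $u$ of $f$, and test the left endpoint of its cell. If the
result is $1$, multiply $f$ by $2(1-\sigma)$ to the left of $u$ and by $2\sigma$ to
the right. If the result is $0$, do the opposite. The function $f$ remains a
probability density.

Let $P$ consist of the medians used and the two points $a\pm U$. Let $G$ be the set
of endpoints of the cells that meet $P$. By Hoeffding's inequality, except with
probability $1/\log U$, the number $F$ of flipped tests is at most
$\sigma q_1+\log^{0.6}U$. In that case, we claim that the two consecutive points of
$G$ surrounding $\theta$ are at most $3s$ apart.

This is clear if $\theta$ shares a cell with one of the medians. Otherwise, each
unflipped test correctly tells on which side of its median $\theta$ lies.
By~\eqref{eq:pattern}, the final density satisfies
\[
  f(\theta)=\frac{2^{q_1}\sigma^F(1-\sigma)^{q_1-F}}{2U}
  =\frac{2^{\kappa q_1-\lambda(F-\sigma q_1)}}{2U}\ge\frac1s .
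\]
The density is constant between consecutive points of $P$. The two points of $P$
surrounding $\theta$ are therefore at most $s$ apart, and the claim follows.

\emph{Phase 2.} Locate $\theta$ among the $O(\log U)$ points of $G$ by ordinary binary
search. Decide each comparison by a majority of $O(\log\log U)$ tests, so that it
errs with probability at most $\log^{-2}U$. This takes $O((\log\log U)^2)$ queries
and fails with probability at most $1/\log U$. Return the point of $G$ just below
$\theta$. It is within $3s\le r$ of $\theta$.
\end{proof}

\subsection{The Encoding}

Choose $R<R''<R'<\Capa$. Take the code of Lemma~\ref{lem:inner} with rate $R'$,
$\eps_0=\eps/2$, and a sufficiently large constant length $\ell$.

\begin{definition}[Segments]
A \emph{level-$0$ segment} is a codeword of the inner code. Its length is
$n_0=\ell$. For $t\ge1$, set
\[
  s_t=\lceil\sqrt{n_{t-1}}\,\rceil,\qquad
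  b_t=\lceil(s_tn_{t-1})^{0.9}\rceil,\qquad
  n_t=2b_t+s_tn_{t-1}.
\]
A \emph{level-$t$ segment} is the beacon $0^{b_t}1^{b_t}$ followed by $s_t$ segments
of level $t-1$. Its length is $n_t$.
\end{definition}

For large $\ell$,
\begin{equation}\label{eq:segments}
  n_{t-1}^{1.5}\le n_t\le n_{t-1}^{1.6},\qquad (n_t/2)^{0.9}\le b_t\le2n_t^{0.9}.
\end{equation}
Hence a segment of any level has rate at least
$R'\prod_{t\ge1}(1-4n_t^{-0.1})\ge R''$.

Let $J$ be the least level with $n_J\ge k^{0.6}$. Then $n_J\le k^{0.96}$
by~\eqref{eq:segments}. To encode, pad the message and write it in as few level-$J$
segments as possible. The resulting length is $n\le k/R''+n_J\le k/R$ for large $k$.

Set $n_{J+1}=n$, and let $r_t=\sqrt{n_t}\log n_t$ for $1\le t\le J+1$. For
$0\le t\le J$ we have $n_t\le n_{t+1}\le n_t^{1.7}$, so $r_{t+1}\le n_t^{0.86}$. For
large $\ell$ it follows that
\begin{equation}\label{eq:room}
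  \tfrac12(1-p)b_t\ge10r_{t+1}\quad(1\le t\le J),\qquad 4r_1+2\le\beta\ell .
\end{equation}

\subsection{Concluding Theorem~\ref{thm:upper}}

Fix the message bit to be decoded. Suppose its level-$0$ segment occupies positions
$a_0+1,\dots,a_0+\ell$. For $1\le t\le J$, let $a_t$ be the position of the last zero
in the beacon that opens its level-$t$ segment. Set $a_{J+1}=0$. The decoder can
compute all these numbers.

Let $S(a)$ be the number of survivors among the first $a$ bits, and write
$\theta_t=S(a_t)$. For $1\le t\le J$, the received beacon changes from zeros to ones,
up to flips, just after index $\theta_t$.

\paragraph{The decoder.}
Start with $\hat\theta_{J+1}=0$. For $t=J,J-1,\dots,1$, compute $\hat\theta_t$ using
Lemma~\ref{lem:search} with
\[
  a=\hat\theta_{t+1}+(1-p)(a_t-a_{t+1}),\qquad U=3r_{t+1},\qquad r=r_t .
\]
The requirement $U^{1/3}\le r\le U$ holds because
$\sqrt{n_t}\le r_t\le r_{t+1}\le n_t^{0.86}$.

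Finally, put $z=\hat\theta_1+(1-p)(a_0-a_1)$. Read the indices from
$\lfloor z-2r_1\rfloor$ to $\lceil z+(1-p)\ell+2r_1\rceil$, and apply the inner
decoder. Throughout, an index outside $Y$ is treated as holding a $0$.

\paragraph{Correctness.}
Call the deletions \emph{regular} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For $1\le t\le J$, the difference $\theta_t-\theta_{t+1}$ is within $r_{t+1}$
of $(1-p)(a_t-a_{t+1})$.
\item For $a\in\{a_0,a_0+\ell\}$, the difference $S(a)-\theta_1$ is within $r_1$ of
$(1-p)(a-a_1)$.
\item For $1\le t\le J$, each half of the level-$t$ beacon at $a_t$ has at least
$\frac12(1-p)b_t$ survivors.
\end{enumerate}
The intervals in (1) and (2) have length at most $n_{t+1}$ and $n_1$ respectively.
By the Hoeffding and Chernoff bounds, the deletions fail to be regular with
probability $O(\sum_t1/n_t)=O(1/\ell)$.

Condition on regular deletions. Suppose that the searches above level $t$ have
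succeeded, so that $|\hat\theta_{t+1}-\theta_{t+1}|\le r_{t+1}$. By (1), the starting
estimate at level $t$ is within $2r_{t+1}<U$ of $\theta_t$. By (3)
and~\eqref{eq:room}, all indices within $3U$ of $\theta_t$ come from the level-$t$
beacon. Earlier searches read only other beacons, so the flips at these indices are
still independent of everything the decoder has seen.

Lemma~\ref{lem:search} therefore applies, and gives $|\hat\theta_t-\theta_t|\le r_t$
except with probability $3/\log(3r_{t+1})$. By~\eqref{eq:segments}, these failure
probabilities sum to $O(1/\log\ell)$.

Suppose all the searches succeed. By (2), the final window contains the entire
output of the level-$0$ segment, with at most $4r_1+2\le\beta\ell$ extra bits on each
side. Lemma~\ref{lem:inner} holds for all choices of the extra bits at once, so we
may take a union bound with its failure event. The total error probability is at
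most $\eps/2+O(1/\log\ell)$, which is at most $\eps$ for large $\ell$.

\paragraph{The number of queries.}
The final window has at most $2\ell$ bits, and $J=O(\log\log n)$. The total number of
queries is at most
\[
  2\ell+\sum_{t=1}^J\Big(\frac{\log(3r_{t+1}/r_t)}{\kappa}+O(\log^{0.6}r_{t+1})\Big)
  \le\frac{\log r_{J+1}}{\kappa}+O(\log^{0.6}n).
\]
Here the first terms telescope, and the error terms are bounded by a geometric
series. Since $r_{J+1}=\sqrt n\log n$ and $n=\Theta(k)$, the total is
$\frac{\log k}{2\kappa}+O(\log^{0.6}k)$. This proves Theorem~\ref{thm:upper}.\qed

\end{document}
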